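\documentclass[11pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\def\R{\mathbb R}
\def\CE{\mathcal E}
\def\CF{\mathcal F}
\def\CH{\mathcal H}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\cs{c^\star}

\title{Heteroclinic traveling waves of 2D Allen-Cahn systems\\ with prescribed limits: a sharp criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when the parabolic Allen-Cahn system in the plane, with values in $\R^k$, has a traveling wave joining two \emph{prescribed} locally minimizing 1D heteroclinics $q^-$ and $q^+$, where $q^-$ has the lower energy. Oliver-Bonafoux obtained such waves when the two energies are close and all curves of lower energy than $q^+$ lie near $q^-$. We replace these assumptions by a comparison of speeds: the wave exists if every intermediate state is invaded faster than $q^+$. This comparison cannot be weakened by any factor. For bistable potentials we prove that the wave always exists if $k=2$, whatever the energy gap, and that it can fail to exist for every $k\ge3$. With a third stable heteroclinic it fails for an open set of potentials, already when $k=2$.
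\end{abstract}

\section{Introduction}

Let $V:\R^k\to[0,+\infty)$, $k\ge2$, be a multi-well potential and consider
\[
\partial_tw-\Delta w=-\nabla V(w)\quad\text{in }[0,+\infty)\times\R^2 .
\]
A traveling wave $w(t,x,y)=U(x-ct,y)$ is described by a \emph{speed} $c$ and a \emph{profile} $U$ which solve
\begin{equation}\label{profile}
\Delta U+cU_x=\nabla V(U)\quad\text{in }\R^2 .
\end{equation}
The equation $q''=\nabla V(q)$ may have several heteroclinic orbits between the same two wells. Two distinct global minimizers of the 1D energy can be joined by a stationary solution, as shown under suitable assumptions by Alama, Bronsard and Gui \cite{ABG} and Schatzman \cite{Sch}. When the energies differ, one expects the better heteroclinic to invade the other. This leads to the problem posed by Oliver-Bonafoux \cite{OB}.

\medskip
\emph{Question:} Given locally minimizing heteroclinics $q^-$ and $q^+$, with $q^-$ of lower energy, is there a solution $(c,U)$ of \eqref{profile} such that $U(x,\cdot)$ approaches $q^\pm$ as $x\to\pm\infty$?
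\medskip

The main theorem of \cite{OB} gives a positive answer in a perturbative regime. It assumes an upper bound on the energy gap, and that every curve with less energy than $q^+$ is close to a translate of $q^-$. Convergence at $-\infty$ needs a second bound on the gap. It is conjectured there that counterexamples exist outside this regime, and that the convergence holds in $H^1$. We prove both conjectures and identify what governs existence.
\begin{enumerate}
\item The wave exists if the states with energy below that of $q^+$, other than $q^-$, are invaded faster than $q^+$ (Theorem \ref{T1}).
\item If $k=2$ and $q^\pm$ are the only stable states, the wave always exists (Theorem \ref{T2}).
\item The first statement is sharp, and the second is false for $k\ge3$. The answer to the Question can be negative however small the gap is (Theorem \ref{T3}).
\end{enumerate}

\section{Main results: statements and discussion}

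\subsection{Assumptions and definitions}

We make the usual assumptions on the potential.
\begin{itemize}
\item[(H1)] $V\in C^2(\R^k)$, $V\ge0$, and $\Sigma:=\{V=0\}$ is finite with at least two elements.
\item[(H2)] There are $\alpha_0,R_0>0$ such that $\nabla V(u)\cdot u\ge\alpha_0|u|^2$ for $|u|\ge R_0$.
\item[(H3)] $D^2V(\sigma)$ is positive definite for every $\sigma\in\Sigma$.
\end{itemize}
Let $E(q):=\int_\R(\frac12|q'|^2+V(q))\,dy$. We fix distinct wells $\sigma^\pm$ and denote by $X$ the set of finite energy curves with $q(\pm\infty)=\sigma^\pm$. Two elements of $X$ differ by a function in $H^1(\R)$.

A \emph{connecting orbit} is a nonconstant finite energy solution of $p''=\nabla V(p)$. It converges exponentially to wells at both ends and satisfies $|p'|^2=2V(p)>0$. It may be heteroclinic or homoclinic. Its \emph{reversal} is $p(-\,\cdot)$. Let $A(p):=-\partial_y^2+D^2V(p)$ and let $\lambda_1(p)$ be the bottom of its spectrum. We call $p$ \emph{stable} if $A(p)\ge0$, and \emph{nondegenerate} if $\ker A(p)=\R p'$. A \emph{chain} is a finite sequence of connecting orbits, its \emph{links}, such that the first starts at $\sigma^-$, the last ends at $\sigma^+$, and each starts where the previous one ends. Its energy is the sum of the energies of the links.
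\begin{itemize}
\item[(H4)] $q^-,q^+\in X$ are local minimizers of $E$ for the $H^1$ distance, their energies satisfy $m^-<m^+$, and $q^-$ is nondegenerate.
\end{itemize}
Let $\CF^\pm$ be the set of translates of $q^\pm$. We say that (H4*) holds if, in addition, $q^+$ is nondegenerate and $\CF^-$ is the set of global minimizers of $E$ in $X$. For two wells, (H1)--(H3) and (H4*) are the standing assumptions of \cite{OB}.

We write $U(x):=U(x,\cdot)$ and $\|\cdot\|:=\|\cdot\|_{L^2(\R)}$. A \emph{wave} is a pair $(c,U)$ with $c\in\R$, where $U$ is a bounded $C^2$ solution of \eqref{profile} and $U-q^+\in L^2(I\times\R)$ for all bounded intervals $I$. It \emph{joins $q^-$ to $q^+$} if
\[
\dist_{L^2}(U(x),\CF^\pm)\to0\quad\text{as }x\to\pm\infty .
\]

For $c>0$, let $\CH_c$ be the space of bounded $\phi\in H^1_{\rm loc}(\R^2)$ with $\int e^{cx}(|\phi|^2+|\nabla\phi|^2)<\infty$. For a connecting orbit $p$, set
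\[
\CE_c(p;\phi):=\int_\R e^{cx}\Big(\frac12\|\phi_x(x)\|^2+E(p+\phi(x))-E(p)\Big)dx .
\]
The \emph{invasion speed} $\cs(p)$ is the supremum of the $c>0$ for which $\CE_c(p;\cdot)$ takes a negative value on $\CH_c$, and is $0$ if there is no such $c$. It is invariant under translation and reversal of $p$.

\subsection{Existence}

The smallness assumptions of \cite{OB} are replaced by the following one.
\begin{itemize}
\item[(S)] If a chain has energy less than $m^+$ and all its links $p$ satisfy $\cs(p)\le\cs(q^+)$, then all its links are translates of $q^-$ or of its reversal.
\end{itemize}
In particular, (S) holds if $\cs(p)>\cs(q^+)$ for every connecting orbit $p$ with $E(p)<m^+$ other than $q^-$, up to translation and reversal.

\begin{theorem}[Main Theorem]\label{T1}
Assume (H1)--(H4) and (S), and put $\cs:=\cs(q^+)$.
\begin{enumerate}
\item \textbf{Existence.} We have $\cs>0$, and there is a wave $(\cs,U)$ joining $q^-$ to $q^+$. The map $U-q^+$ minimizes $\CE_{\cs}(q^+;\cdot)$ in $\CH_{\cs}$, and the minimum is $0$.
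\item \textbf{The speed.} No wave joining $q^-$ to $q^+$ has a speed larger than $\cs$, and $\cs$ is the only $c>0$ for which $\CE_c(q^+;\cdot)$ has a nonzero minimizer. Moreover $\cs\int_{\R^2}|U_x|^2=m^+-m^-$.
\item \textbf{Exponential convergence.} There are $C,\mu>0$ and $\tau^-\in\R$ such that
\[
\|U(x)-q^+\|_{H^1}\le Ce^{-\cs x}\ \ (x\ge0),\qquad \|U(x)-q^-(\cdot+\tau^-)\|_{H^1}\le Ce^{\mu x}\ \ (x\le0).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{OB} the set $\{E<m^+\}$ is assumed to lie in an $L^2$-neighborhood of $\CF^-$. If this neighborhood is small, then $q^-$ is the only chain with energy below $m^+$, and (S) holds trivially. Whatever its size, Proposition \ref{Pmin} gives a minimizing wave with $E(U(x))<m^+$ for $x$ near $-\infty$. So the weak condition at $-\infty$ in \cite[Theorem 1]{OB} also holds without any bound on the gap.
\end{remark}

\begin{remark}
Let $m:=\inf_XE$ and $d:=\dist_{L^2}(q^+,\{q\in X:E(q)<m^+\})$. By Lemma \ref{Lspeed}, the inequality $\cs(p)>\cs(q^+)$ follows from the spectral condition $\lambda_1(p)<-(m^+-m)/(2d^2)$.
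\end{remark}

\subsection{The bistable case}

Nonconstant solutions of $p''=\nabla V(p)$ with $|p'|^2=2V(p)$ are the geodesics of the Jacobi metric $2V(u)|du|^2$ on $\R^k\setminus\Sigma$. A closed geodesic is \emph{stable} if the second variation of its length is nonnegative. We call $V$ \emph{bistable} if it has exactly two wells, no stable closed geodesic, and no stable connecting orbit other than $q^-$ and $q^+$, up to translation and reversal. Nothing is assumed about unstable orbits.

\begin{theorem}\label{T2}
Let $k=2$ and assume (H1)--(H4). If $V$ is bistable, then (S) holds, and so do all the conclusions of Theorem \ref{T1}. The same is true if further stable heteroclinics with energy at least $m^+$ are allowed.
\end{theorem}

\subsection{Non-existence}

\begin{theorem}\label{T3}
Let $\delta>0$. In each of the following cases there is a smooth double-well potential $V$ satisfying (H1)--(H3), (H4*) and $m^+-m^-<\delta$, for which no wave of any speed joins $q^-$ to $q^+$.
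\begin{enumerate}
\item $k=2$, and $V$ has exactly three stable heteroclinics in $X$ up to translation. Non-existence persists for all potentials with the same wells which are close to $V$ in $C^2(\R^2)$, with $q^\pm$ replaced by their continuations.
\item $k\ge3$ is arbitrary and $V$ is bistable. Moreover $\cs(p)>(1-\delta)\cs(q^+)$ for every connecting orbit $p$ with $E(p)<m^+$ other than $q^-$, up to translation and reversal.
\end{enumerate}
\end{theorem}

Thus bistability guarantees a wave exactly when $k=2$. Also, Theorem \ref{T1} becomes false if $\cs(q^+)$ is replaced in (S) by any smaller multiple of it.

\subsection{Ideas of the proofs}

We first minimize the weighted energy with no condition at $-\infty$. The profile then decomposes at $-\infty$ along chains, and minimality forces each link to be invaded no faster than $q^+$. Under (S), only the alternating chains made of $q^-$ and its reversal remain. A reflection shows that these satisfy a one-sided gradient inequality, which both excludes splitting and gives the exponential rate.

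For $k=2$, an unstable orbit is a barrier for the length functional. Minimizing on its outer side produces more stable geodesics than a bistable potential has.

The counterexamples contain two successive transitions, the leading one being the faster. A joining wave must cross a region where a positive component solves an unstable linear equation, and this bounds its speed from below. At such a speed it cannot complete the second transition.

\section{Previous literature and open problems}

The weighted energy goes back to Fife and McLeod \cite{FM}. For scalar equations in one dimension they showed that a front across an intermediate stable state exists when the rear transition is faster than the leading one. Condition (S) is an analogue of this for systems, where no comparison principle is available.

Variational constructions of fronts for gradient systems are due to Muratov \cite{Mu}, Lucia, Muratov and Novaga \cite{LMN}, Risler \cite{Ri}, Alikakos and Katzourakis \cite{AK}, Oliver-Bonafoux and Risler \cite{OR}, and Chen and Liang \cite{CL}. They concern the line or cylinders with bounded section. Apart from \cite{AK}, which has a monotonicity assumption, they do not select the limit at $-\infty$ among several lower equilibria. Our $\cs(p)$ is the speed of \cite{LMN}, called the maximal nonlinear invasion speed in \cite{OR}. The minimization in Proposition \ref{Pmin} is the argument of \cite{LMN} transposed to our setting, and bounds like \eqref{dbound} appear in \cite{OB,CL}.

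Chen and Liang \cite{CL} also give a system on the line, made of two decoupled scalar equations, with two wells not joined by a front. In our problem decoupling creates a second translation mode, which violates (H4*). A different construction is therefore needed.

Some questions remain open. Condition (S) is optimal in the sense of Theorem \ref{T3}, but we do not claim that it is necessary for each individual potential, and we do not decide the borderline case $\cs(p)=\cs(q^+)$. We do not know whether closed geodesics can be omitted from the hypothesis of Theorem \ref{T2}. Our bistable counterexample has a reflection symmetry. The results of Joly and Risler \cite{JR} on the line suggest that the wave exists for \emph{generic} bistable potentials when $k\ge3$, but we have no proof.

\section{Preliminaries}

We assume (H1)--(H4) and set $M_V:=\max_{|u|\le R_0}|D^2V(u)|$.

\subsection{Estimates for waves}

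We use the maximum principle in this form: if $f\in C^2(\R^2)$ is bounded, there is a sequence of points along which $f\to\sup f$ and $\limsup(\Delta f+cf_x)\le0$. Applied to $|U|^2$, it gives $\sup|U|<R_0$ for every bounded solution of \eqref{profile}, including connecting orbits. Hence $U$ is bounded in $C^{2,\alpha}$.

Let $(c,U)$ be a wave. Both $U-q^+$ and $U_x$ solve linear systems with bounded coefficients. Summing interior $H^2$ estimates over unit squares, we see that both belong to $H^2$ of every vertical strip. Taking traces,
\begin{equation}\label{ell}
\|U_x(x)\|_{H^1}^2+\|U_{xx}(x)\|^2\le C\int_{x-1}^{x+1}\|U_x\|^2 ,
\end{equation}
where $C$ depends only on bounds for $|c|$ and $M_V$. In particular $U(x)\in X$, and $U(x,y)\to\sigma^\pm$ as $y\to\pm\infty$, locally uniformly in $x$. The equation reads
\begin{equation}\label{grad}
E'(U(x)):=-U_{yy}+\nabla V(U)=U_{xx}+cU_x .
\end{equation}
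Therefore
\begin{equation}\label{ham}
H(x):=E(U(x))-\tfrac12\|U_x(x)\|^2\qquad\text{satisfies}\qquad H'=c\|U_x\|^2 .
\end{equation}

\begin{lemma}\label{Lends}
Let $(c,U)$ be a wave with $c\ne0$. If $\dist_{L^2}(U(x),\CF^+)\to0$ as $x\to+\infty$, then $H(x)\to m^+$. The analogous statement holds at $-\infty$. If moreover $c>0$, there is $\tau^+$ such that
\begin{equation}\label{decay}
\|U(x)-q^+(\cdot+\tau^+)\|_{H^1}+\|U_x(x)\|_{H^1}\le Ce^{-cx}\qquad(x\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\tau(x)$ such that $U(x)-q^+(\cdot+\tau(x))\to0$ in $L^2$. Since $U$ is Lipschitz, this also holds in $L^\infty$. As $\sigma^-\neq\sigma^+$, the Lipschitz bound then gives $|\tau(x)-\tau(x')|\le C$ for large $x$ and $|x-x'|\le2$. So $U-q^+(\cdot+\tau(x))$ is bounded in $L^2((x-2,x+2)\times\R)$, and $H$ is bounded by elliptic estimates. By \eqref{ham}, $\|U_x\|^2$ is integrable near $+\infty$. Then \eqref{ell} and \eqref{grad} show that $U_x(x)\to0$ in $H^1$ and $U(x)-q^+(\cdot+\tau(x))\to0$ in $H^2$. Hence $H\to m^+$. The other end is treated in the same way.

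Let $c>0$ and $g(x):=\int_x^\infty\|U_x\|^2$. For large $x$, local minimality gives $E(U(x))\ge m^+$, so
\[
-g'=2(E(U)-H)\ge2(m^+-H)=2cg .
\]
Thus $g\le Ce^{-2cx}$, and \eqref{decay} follows from \eqref{ell} by integration.
\end{proof}

\subsection{The invasion speed}

For $\phi\in\CH_c$ we have the elementary inequalities
\begin{equation}\label{hardy}
\frac{c^2}4\int e^{cx}\|\phi\|^2\le\int e^{cx}\|\phi_x\|^2,\qquad c\,e^{cx_0}\|\phi(x_0)\|^2\le\int e^{cx}\|\phi_x\|^2 .
\end{equation}
The first constant is optimal. For a connecting orbit $p$ and $\phi\in\CH_1$, put
\[
D(\phi):=\frac12\int e^x\|\phi_x\|^2,\qquad N(\phi):=\int e^x\big(E(p+\phi)-E(p)\big).
\]
With $\phi^c(x,y):=\phi(cx,y)$, we have $c\,\CE_c(p;\phi^c)=c^2D(\phi)+N(\phi)$. Consequently
\begin{equation}\label{quot}
\cs(p)^2=\max\Big\{0,\ \sup_{\phi\ne0}\frac{-N(\phi)}{D(\phi)}\Big\},
\end{equation}
and $\CE_c(p;\cdot)\ge0$ if and only if $c\ge\cs(p)$. Projecting $p+\phi$ radially onto the ball of radius $R_0$ does not increase $|\phi|$, $|\phi_x|$ or $E(p+\phi)$, by (H2). So we may assume $|p+\phi|\le R_0$ in \eqref{quot}. In that case
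\begin{equation}\label{taylor}
E(p+\phi)-E(p)\ge\tfrac12\|\phi_y\|^2-\tfrac12M_V\|\phi\|^2 .
\end{equation}

\begin{lemma}\label{Lspeed}
For every connecting orbit, $-4\lambda_1(p)\le\cs(p)^2\le4M_V$. Moreover $d>0$ and
\begin{equation}\label{dbound}
0<\cs(q^+)^2\le2(m^+-m)/d^2 .
\end{equation}
\end{lemma}

\begin{proof}
The upper bound $4M_V$ follows from \eqref{hardy}--\eqref{taylor}. For the lower bound, take $\phi=tf(x)\zeta(y)$ with $f,\zeta\in C_c^\infty$ in \eqref{quot}, let $t\to0$, and optimize in $f$ and $\zeta$.

If $E(q^++\phi)<m^+$ and $\|\phi\|$ is small, then after projection $\|\phi\|_{H^1}$ is small by \eqref{taylor}. This contradicts local minimality, so $d>0$. By \eqref{hardy},
\begin{equation}\label{T}
E(q^++\phi(x))\ge m^+\quad\text{whenever }e^x>2D(\phi)/d^2 .
\end{equation}
Hence $-N\le2(m^+-m)D/d^2$. Finally, let $\phi=\theta(x)(q^--q^+)$, where $\theta$ is smooth, $\theta=1$ for $x\le0$ and $\theta=0$ for $x\ge1$. Then $\CE_c(q^+;\phi)\le-(m^+-m^-)/c+Ce^c$, which is negative for small $c$.
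\end{proof}

\begin{lemma}\label{Lmax}
If $(c,U)$ joins $q^-$ to $q^+$ and $c\ne0$, then $c\int_{\R^2}|U_x|^2=m^+-m^-$ and $0<c\le\cs(q^+)$. Moreover $U-q^+(\cdot+\tau^+)\in\CH_c$.
\end{lemma}

\begin{proof}
The identity, and hence $c>0$, follow from \eqref{ham} and Lemma \ref{Lends}. Translate so that $\tau^+=0$ and put $\phi=U-q^+$. Since $\|U_x\|$ and $E(U)$ are bounded, $\|\phi(x)\|_{H^1}$ grows at most linearly at $-\infty$. With \eqref{decay} this gives $\phi\in\CH_c$. Integrating
\[
\big(e^{cx}(H-m^+)\big)'=ce^{cx}\big(\tfrac12\|U_x\|^2+E(U)-m^+\big)
\]
yields $\CE_c(q^+;\phi)=0$. So the quotient in \eqref{quot} takes the value $c^2$.
\end{proof}

We record one consequence of nondegeneracy, as in \cite{Sch}. If $p$ is stable and nondegenerate, there is $\gamma>0$ such that
\begin{equation}\label{coer}
\langle A(p)\zeta,\zeta\rangle\ge4\gamma\|\zeta\|_{H^1}^2\qquad\text{whenever }\zeta(0)\cdot p'(0)=0 .
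\end{equation}
Indeed, the essential spectrum of $A(p)$ is positive by (H3), and the constraint is transverse to the kernel. Every curve $H^1$-close to $p$ has a nearby translate whose difference with $p$ satisfies this constraint. So such a $p$ is a local minimizer.

\section{Proof of the Main Theorem}

In this section $c:=\cs(q^+)$. Assumption (S) is not used before subsection \ref{Sgrad}.

\subsection{A minimizing wave}

\begin{proposition}\label{Pmin}
There is a wave $(c,U)$ such that $U-q^+$ is a nonzero minimizer of $\CE_c(q^+;\cdot)$ in $\CH_c$, with value $0$. As $x\to-\infty$, $\|U_x\|_{H^1}+\|U_{xx}\|\to0$, and both $H(x)$ and $E(U(x))$ tend to a number $h\in[m,m^+)$.
\end{proposition}

\begin{proof}
Take a maximizing sequence $\phi_j$ in \eqref{quot} with $|q^++\phi_j|\le R_0$. Translation in $x$ multiplies $D$ and $N$ by the same factor, so we may assume $D(\phi_j)=1$ and $N(\phi_j)\to-c^2$. By \eqref{hardy} and \eqref{taylor} the sequence is bounded in the weighted $H^1$ norm. Let $\phi\in\CH_1$ be a weak limit. Then $D(\phi)\le1$, and $\phi_j(x)\rightharpoonup\phi(x)$ in $L^2$ for every $x$.

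The map $\zeta\mapsto E(q^++\zeta)$ is weakly lower semicontinuous in $L^2$. By \eqref{T}, the integrands of $N(\phi_j)$ are bounded below by the integrable function $-m^+e^x\mathbf 1_{\{e^x\le2/d^2\}}$. Fatou's lemma gives $N(\phi)\le-c^2$. Hence $\phi\ne0$ and $c^2D(\phi)+N(\phi)\le0$. Since $\CE_c\ge0$, the map $\phi^c$ is a minimizer with value $0$, and $U:=q^++\phi^c$ is a wave.

We claim that $H\ge0$. Since $E\ge0$, \eqref{ham} gives $H'+2cH\ge0$. If $H(x_0)<0$, then $\|U_x\|^2\ge-2H\ge2|H(x_0)|e^{2c(x_0-x)}$ for $x\le x_0$. This contradicts $\int e^{cx}\|U_x\|^2<\infty$. So $H$ has a finite limit $h$ at $-\infty$. By \eqref{hardy}, Lemma \ref{Lends} applies at $+\infty$ with $\tau^+=0$. Hence $m^+-h=c\int\|U_x\|^2>0$. The remaining assertions follow from \eqref{ell}.
\end{proof}

\subsection{The state left behind}

The decomposition in the next lemma is the standard one for Palais--Smale sequences.

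\begin{lemma}\label{Lchain}
Every sequence $x_j\to-\infty$ has a subsequence with the following properties. There are a chain $p_1,\dots,p_n$ of energy $h$ and points $y_j^1<\dots<y_j^n$, whose gaps tend to infinity, such that
\[
U(x_j+x,y_j^i+y)\to p_i(y)\quad\text{in }C^2_{\rm loc}(\R^2).
\]
On each component of the complement of $\bigcup_i[y_j^i-l,y_j^i+l]$, the $H^1$ distance from $U(x_j)$ to the corresponding well tends to $0$ as $j\to\infty$ and then $l\to\infty$. Moreover $\cs(p_i)\le c$ for all $i$.
\end{lemma}

\begin{proof}
Put $q_j=U(x_j)$. By \eqref{grad}, $\|E'(q_j)\|\to0$. Fix $r,\kappa>0$ such that the closed balls of radius $r$ around the wells are disjoint and $D^2V\ge\kappa$ on them. The set $Y_j=\{y:\dist(q_j(y),\Sigma)\ge r\}$ is nonempty. The $q_j$ are uniformly Lipschitz and have bounded energy, so $Y_j$ is covered by a bounded number of unit intervals. After extraction, $Y_j$ lies within a fixed distance of points $y_j^1<\dots<y_j^n$ of $Y_j$ with diverging gaps. The translates of $U$ converge, and the limits are connecting orbits $p_i$ because $U_x\to0$.

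For large $l$, on each complementary interval $J$ the curve $q_j$ stays within distance $r$ of a single well $\sigma$. So the $p_i$ form a chain. Multiplying $E'(q_j)$ by $q_j-\sigma$, we get
\[
\int_J|q_j'|^2+\kappa|q_j-\sigma|^2\le\big[q_j'\cdot(q_j-\sigma)\big]_{\partial J}+\|E'(q_j)\|\,\|q_j-\sigma\|_{L^2(J)} .
\]
This proves the $H^1$ assertion, and therefore $h=\sum_iE(p_i)$.

Each translate of $U$ minimizes $\int e^{cx}(\frac12|\nabla U|^2+V(U))$ under compactly supported perturbations. Passing to the limit gives $\CE_c(p_i;\phi)\ge0$ for $\phi\in C_c^\infty$. By approximation with uniformly bounded test functions, this holds on $\CH_c$. Hence $\cs(p_i)\le c$.
\end{proof}

\subsection{A one-sided gradient inequality}\label{Sgrad}

\begin{lemma}\label{Lgrad}
Assume (S). There is $C$ such that $E(U(x))-h\le C\|E'(U(x))\|^2$ for all $x$ near $-\infty$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the constant in \eqref{coer} for $q^-$. It suffices to prove the inequality with $C=1/(4\gamma)$ for large $j$ along any subsequence given by Lemma \ref{Lchain}. By (S), the links are alternately translates of $q^-$ and of its reversal, and $h=nm^-$. Put $q_j=U(x_j)$. Moving the $y_j^i$ by bounded amounts and using the intermediate value theorem, we arrange that
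\[
p_i(y)=q^-((-1)^{i-1}y),\qquad\big(q_j(y_j^i)-q^-(0)\big)\cdot(q^-)'(0)=0 .
\]
Cut the line at the midpoints between consecutive $y_j^i$, and let $\tilde q_j:=p_i(\cdot-y_j^i)$ on the $i$-th interval. Adjacent pieces are mirror images of each other. Hence $\tilde q_j$ is continuous and belongs to $X$, and
\[
E(\tilde q_j)\le nm^-=h .
\]
By Lemma \ref{Lchain}, $\zeta_j:=\tilde q_j-q_j\to0$ uniformly. Also $\zeta_j(y_j^i)\cdot p_i'(0)=0$.

Choose cut-off functions with $\sum_i\theta_i^2=1$ and $\theta_i=1$ near $y_j^i$, which vary only in the middle thirds of the gaps and satisfy $\|\theta_i'\|_\infty\to0$. On the support of $\theta_i$, both $q_j$ and $\tilde q_j$ are uniformly close to $p_i(\cdot-y_j^i)$. Apply \eqref{coer} to each $\theta_i\zeta_j$ and use
\[
|\zeta_j'|^2=\sum_i|(\theta_i\zeta_j)'|^2-\sum_i(\theta_i')^2|\zeta_j|^2 .
\]
For large $j$ and all $t\in[0,1]$, we find $\int|\zeta_j'|^2+D^2V(q_j+t\zeta_j)\zeta_j\cdot\zeta_j\ge2\gamma\|\zeta_j\|^2$. By Taylor's formula,
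\[
h\ge E(\tilde q_j)\ge E(q_j)-\|E'(q_j)\|\|\zeta_j\|+\gamma\|\zeta_j\|^2\ge E(q_j)-\frac1{4\gamma}\|E'(q_j)\|^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1} completed}

The function $g:=H-h=c\int_{-\infty}^x\|U_x\|^2$ is nondecreasing. By Lemma \ref{Lgrad}, \eqref{grad} and \eqref{ell}, for $x$ near $-\infty$,
\[
g(x-1)\le g(x)\le E(U(x))-h\le C\big(g(x+1)-g(x-1)\big).
\]
So $g(x-1)\le\frac C{1+C}\,g(x+1)$, and $g\le Ce^{2\mu x}$ for some $\mu>0$. By \eqref{ell}, $\|U_x(x)\|_{H^1}\le Ce^{\mu x}$ for $x\le0$. Hence $U(x)$ converges exponentially in the $H^1$ distance as $x\to-\infty$. In particular $n=1$ in Lemma \ref{Lchain}, and the limit is a translate of $q^-$. Together with \eqref{decay}, this proves items 1 and 3.

For item 2, use Lemma \ref{Lmax} and the following observation. If $0<c'<\cs$, then $\inf\CE_{c'}=-\infty$, by translation in $x$. If $c'>\cs$, then $c'\CE_{c'}(q^+;\phi^{c'})\ge(c'^2-(\cs)^2)D(\phi)>0$ for $\phi\neq0$. \qed

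\section{Bistable potentials with two components}

We assume the hypotheses of Theorem \ref{T2}. It suffices to prove that every connecting orbit with energy less than $m^+$ is stable. Such an orbit is then $q^-$ up to translation and reversal, and (S) follows. Suppose, for a contradiction, that $p$ is unstable and $E(p)<m^+$. We use curve shortening in a locally convex region, in the manner of Birkhoff.

\subsection{Geometric setting}

Lengths $\ell$ refer to the Jacobi metric; see \cite{ZS} for this point of view. We have $E\ge\ell$, with equality on connecting orbits. So a connecting orbit is stable if the second variation of its length is nonnegative for compactly supported variations. In the plane, it is enough to check normal variations \emph{towards one side}. Indeed, this second variation depends only on the scalar normal component $f$. It has the form $\int a_1f'^2+a_2ff'+a_3f^2$, so it is unchanged when $f$ is replaced by $|f|$.

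Let $\Gamma$ be the closure of the trace of $p$. Self-intersections of $p$ are transverse: a tangency would make $p$ periodic or symmetric under reversal, and the latter forces $p'$ to vanish somewhere. There are no self-intersections near the wells. There $V$ is convex, so a small solution on a half-line which tends to the well is determined by its initial point. Hence $\Gamma$ is a finite connected planar graph, whose vertices are the crossings and the ends of $p$.

Let $\Omega$ be the unbounded component of $\R^2\setminus\Gamma$ and fix $O\in\Gamma\setminus\Sigma$. A curve is \emph{admissible} if it lies in $\Omega\cup\Sigma$. For such a curve $\gamma$, let $\vartheta(\gamma)$ be the increment of the argument of $\gamma-O$.

Every $z\in\overline\Omega\setminus\Sigma$ is the center of a small, geodesically convex ball $B$ such that each component of $B\cap\Omega$ is convex. If $z\in\Omega$, take $B\subset\Omega$. If $z\in\Gamma$, the components are sectors of angle at most $\pi$ bounded by arcs of $p$, and the angle is $\pi$ only if $z$ is not a crossing. These components are simply connected and do not contain $O$.

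\subsection{Minimizing outside $p$}

\begin{lemma}\label{Lplanar}
Let $\mathcal C$ be either the class of admissible closed curves with a given value $\vartheta\ne0$, or the class of admissible paths from $\sigma^-$ to $\sigma^+$ with a given value of $\vartheta$. If $\mathcal C$ contains a curve of finite length, then it contains a shortest one, which is a finite concatenation of stable heteroclinics.
\end{lemma}

\begin{proof}
Let $\gamma_j$ be a minimizing sequence, parametrized on $[0,1]$ with constant speed. Since $V$ is bounded below by a positive constant near infinity, the curves stay in a bounded set. A subsequence converges uniformly to a curve $\gamma$ in $\overline\Omega\cup\Sigma$. In the closed case $\gamma$ is not a point, because $\vartheta\neq0$ and $\vartheta$ vanishes on closed curves in a sector.

Let $\gamma(t)=z\notin\Sigma$ and let $B$ be as above. Near $t$, each $\gamma_j$ lies in one component of $B\cap\Omega$, which we may take independent of $j$. Replacing this subarc by the geodesic segment with the same ends keeps the curve in $\mathcal C$. It follows that $\gamma$ is a geodesic near $t$. So $\gamma$ is a closed geodesic or a concatenation of connecting orbits. There are finitely many of these, since each must leave a fixed neighborhood of $\Sigma$.

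Suppose that one of these geodesics meets $\Gamma$ at a point $z\notin\Sigma$. Near $z$ it lies in the closure of a sector. So this sector has angle $\pi$, and the geodesic is tangent to $p$. Hence it coincides with $p$, up to reversal. The same argument applies at each of its points. Thus $p$ has no crossing, and the $\gamma_j$ approach each compact subarc of $p$ from one side.

A small normal variation of such a subarc towards that side cannot decrease its length. Otherwise we could push the varied arc slightly into $\Omega$ and insert it in $\gamma_j$ by short segments. For large $j$, this would give a curve of $\mathcal C$ shorter than the infimum. By the one-sided criterion, $p$ is stable, which is a contradiction.

So $\gamma$ is admissible. It avoids $O$, hence $\vartheta$ passes to the limit and $\gamma$ is a shortest curve in $\mathcal C$. Small compactly supported variations of its pieces remain in $\Omega$, so the pieces are stable. By assumption there are no stable closed geodesics and no stable homoclinics. The pieces are therefore heteroclinics.
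\end{proof}

\subsection{Proof of Theorem \ref{T2} completed}

Consider the boundary walk of $\Omega$, which goes once around $\Gamma$. Push it slightly into $\Omega$, keeping its passages through the wells. This gives an admissible closed curve with $\vartheta=\pm2\pi$, whose length is arbitrarily close to that of the walk. By Lemma \ref{Lplanar}, an admissible heteroclinic exists. Hence both wells lie in $\overline\Omega$.

The walk uses an edge twice only if $\Omega$ lies on both sides of it. In that case there is a Jordan curve which meets $\Gamma$ at a single point of that edge, transversally. This curve separates the two ends of $p$.

If $p$ is homoclinic, this cannot happen, so the walk has length at most $E(p)<m^+$. Lemma \ref{Lplanar} gives a closed concatenation of stable heteroclinics with length less than $m^+$ and $\vartheta\ne0$. All its pieces are $q^-$ or its reversal, and the two occur equally often. Hence $\vartheta=0$, a contradiction.

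If $p$ is heteroclinic, the wells are vertices of degree one on $\partial\Omega$. They split the walk into two paths from $\sigma^-$ to $\sigma^+$. An edge used twice by the walk is used once by each path, since both must cross the Jordan curve. So each path has length at most $E(p)$. Pushing them into $\Omega$ gives two admissible paths of length less than $m^+$ whose values of $\vartheta$ differ by $2\pi$. By Lemma \ref{Lplanar}, each of the two classes contains a concatenation of $q^-$ and its reversal. But every such path from $\sigma^-$ to $\sigma^+$ has $\vartheta=\vartheta(q^-)$. This contradiction finishes the proof. \qed

\section{The counterexamples}

We treat $k=2$ and $k=3$ together. For $k>3$, add $\frac12|w|^2$, $w\in\R^{k-3}$, to the potential on $\R^3$. Bounded solutions then have $w=0$, and stability and invasion speeds are unchanged. Below, $s=(s_1,s_2)$ and $v=(v_1,v_2)$. When $k=2$, we set $s_2=v_2=0$ and omit this component.

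\subsection{Construction of the potentials}

Let $\rho(u)=1-u^2$, $W=\rho^2/4$, $\bar u(y)=\tanh(y/\sqrt2)$, and let $m_0$ be the energy of $\bar u$ for $W$. Choose a smooth even function $b\ge\max\{1,W''\}$, nondecreasing in $|u|$, with $b=W''$ for $|u|\ge0.9$. Put $\chi=b-W''$, so that $\chi\ge0$ and $\chi(0)>0$. Write $\bar\rho=\rho(\bar u)$ and $\bar\chi=\chi(\bar u)$.

The operator $L=-\partial_y^2+W''(\bar u)$ is nonnegative, with kernel $\R\bar\rho$ and a spectral gap. So there is $\Lambda>0$ such that
\begin{equation}\label{poinc}
\langle L\zeta,\zeta\rangle\ge2\Lambda\int\bar\chi|\zeta|^2\qquad\text{whenever }\int\bar\chi\bar\rho\,\zeta=0 .
\end{equation}
For $\kappa\ge0$, let $\lambda(\kappa)$ be the bottom of the spectrum of $L-\kappa\bar\chi$. The function $\lambda$ is continuous and strictly decreasing, and $\lambda(0)=0$.

Fix $K,K_1,K_2\in(0,\Lambda/2)$ with $K_2<K_1$. Choose smooth functions as follows.
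\begin{itemize}
\item $a(t)=t$ for $t\le t_0$, for some $t_0>0$, and $a(t)=-Kt$ for $t\ge1$. Also $a'\ge-\Lambda$ and $ta(t)\ge-Kt^2$, and $a$ has exactly one positive zero, which is simple.
\item $f(t)=-Kt$ for $t\le1$, $f(t)>-Kt$ for $t>1$, and $f(t)=t$ for $t\ge5$. Also $f'\ge-K$ everywhere and $f'\ge-K_2$ on $[2,\infty)$. The positive zeros of $f$ are $2$ and $4$, with $f'(2)=0>f''(2)$ and $f'(4)>0$.
\item $\psi\in C_c^\infty((1,3))$, with $0\le\psi\le1$ and $\psi=1$ near $2$.
\item $\beta\in C_c^\infty((1,4))$, with $0\le\beta\le1+K_1$, $\beta(2)>1+K_2$ and $\beta'(2)>0$.
\end{itemize}
For small parameters $R,\nu,\eta>0$, define $F$ by $F(0)=0$ and
\[
F'(t)=\eta\,a(t/\eta)\quad(t\le1),\qquad F'(t)=f(t)+\nu\psi(t)\quad(t\ge1).
\]
Then set
\[
P(s):=F(s_1)+\tfrac12s_2^2-R^2\beta(s_1)\big(1-e^{-s_2^2/(2R^2)}\big).
\]
We fix $R$ small and then $\nu\ll R^2$, both independently of $\eta$. For all small $\eta$ the following properties hold.
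\begin{itemize}
\item[(P1)] $D^2P\ge-\Lambda$, $\nabla P(s)\cdot s\ge-K|s|^2$, and $s_2\partial_2P\ge-K_1s_2^2$.
\item[(P2)] $|\partial_1P|\le C|s_1|$, $\partial_1P=s_1$ for $s_1\le0$, and $\partial_1P=-Ks_1$ for $\eta\le s_1\le1$.
\item[(P3)] $F'(2)>0$, and $F''\ge-K_1$ on $[2,\infty)$.
\item[(P4)] $P$ has five critical points, all nondegenerate and on the $s_1$-axis, at $0<s^a<s^b<s^c<4$. They satisfy $P(4)<P(s^b)<P(s^c)<P(0)=0<P(s^a)$. The local minima are $0,s^b,4$ if $k=2$. They are $0$ and $4$ if $k=3$, and then $\partial_2^2P<-K_2$ at $s^b$ and $s^c$.
\end{itemize}
Indeed, (P2) and (P3) are immediate. The last term of $P$ contributes $O(R^2)$ to $\partial_1^2P$ and $O(R)$ to $\partial_1\partial_2P$, while $\partial_2^2P\ge1-\beta$ and $s_2\partial_2P\ge(1-\beta)s_2^2$. It contributes $O(R^2)$ to $\nabla P\cdot s$, and only on the support of $\beta$, where $f(s_1)+Ks_1$ is bounded away from $0$. This gives (P1).

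The term $\nu\psi$ splits the double zero of $f$ into two simple zeros $s^b<2<s^c$. This gives the assertions of (P4) on the axis. A critical point off the axis would satisfy $\beta(s_1)>1$ and
\[
F'(s_1)=R^2\beta'(s_1)\big(1-1/\beta(s_1)\big).
\]
Near $s_1=2$, the right-hand side is at least a fixed positive multiple of $R^2$, while $F'\le\nu$. On the rest of the support of $\beta$, $F'$ is negative and bounded away from $0$, while the right-hand side is $O(R^2)$. So there is no such point.

Write the points of $\R^k$ as $(u,\eps v)$ and define
\[
V(u,\eps v):=W(u)+\eps^2G(u,v),\qquad G(u,v):=\tfrac12W''(u)|v|^2+\chi(u)\rho(u)^2P\big(v/\rho(u)\big),
\]
where the last term is $0$ for $|u|\ge0.9$. With $Q=P-\frac12|s|^2$, we have $G=\frac12b|v|^2+\chi\rho^2Q(v/\rho)$. The functions $Q$, $\nabla Q$, $D^2Q$, $s\cdot\nabla Q$, $D^2Q\,s$ and $s\cdot D^2Q\,s$ are bounded uniformly in $\eta$. Hence, for $Z=(u,\eps v)$,
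\begin{equation}\label{VW}
V(Z)\ge(1-C\eps^2)W(u)+\tfrac12|\eps v|^2,\qquad\nabla V(Z)\cdot Z\ge u^4-u^2+|\eps v|^2-C\eps^2 .
\end{equation}
For small $\eps$, (H1)--(H3) hold with wells $\sigma^\pm=(\pm1,0)$, and $R_0$ and $M_V$ are bounded independently of $\eps$ and $\eta$. Since $\nabla_vG\cdot v\ge|v|^2-C$, the maximum principle gives $|v|\le C$ for all bounded solutions.

\subsection{Classification of the connecting orbits}

\begin{lemma}\label{Lclass}
Fix $\eta$ and let $\eps$ be small. Then $V$ has no closed geodesic and no homoclinic orbit. Up to translation and reversal, it has exactly one heteroclinic $q_s=(u_s,\eps v_s)$ for each critical point $s$ of $P$, and no other. Each $q_s$ is nondegenerate, and it is stable if and only if $s$ is a local minimum of $P$. We have $q_0=(\bar u,0)$, and as $\eps\to0$,
\[
(u_s-\bar u,\,v_s-s\bar\rho)\to0\ \text{ in }H^1,\qquad E(q_s)=m_0+\eps^2\Big(P(s)\int\bar\chi\bar\rho^2+o(1)\Big).
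\]
If $k=3$ and $s\in\{s^b,s^c\}$, then $\limsup_{\eps\to0}\lambda_1(q_s)\le\lambda(K_2)$.
\end{lemma}

\begin{proof}
\emph{Step 1: $u$ is monotone.} Let $(u,\eps v)$ be a nonconstant bounded solution with $u'^2+\eps^2|v'|^2=2V$. Where $|u|\ge0.9$, the equations are
\[
u''=W'(u)+3\eps^2u|v|^2,\qquad v''=W''(u)v .
\]
So $|u|\le1$, by the maximum principle. On a component of $\{|u|>0.9\}$, the function $t=1-|u|$ satisfies $t''\le(2-3t+t^2)t$. Therefore
\[
(t-2t^2)''\le(1-4t)(2-3t+t^2)t\le(2-6t+3t^2)(t-2t^2)=W''(u)(t-2t^2).
\]
As $W''(u)>1$ there, comparison gives $|v|\le C(t-2t^2)$. Thus $|v|\le C\rho(u)$ on $\R$, and $V\le C\rho(u)^2$.

In particular $\rho(u)>0$ and $|\rho(u)'|\le C\rho(u)$. Since $|v''|\le C|v|$, interpolation on unit intervals gives $|v'|\le C\rho(u)$. Hence
\[
u'^2=2W(u)\big(1+O(\eps^2)\big).
\]
So $u$ is strictly monotone and the solution is a heteroclinic. Normalize it by $u'>0$ and $u(0)=0$. The tails are exponentially small, uniformly in $\eps$. As $\eps\to0$, we get $u-\bar u\to0$ in $H^2$, and subsequences of $v$ converge in $H^2$ to solutions of
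\begin{equation}\label{limit}
Lv+\bar\chi\bar\rho\,\nabla P(v/\bar\rho)=0 .
\end{equation}

\emph{Step 2: the limit problem.} Write a solution of \eqref{limit} as $v=s\bar\rho+\zeta$ with $\int\bar\chi\bar\rho\zeta=0$. Testing with $\zeta$ and using (P1),
\[
\langle L\zeta,\zeta\rangle=-\int\bar\chi\bar\rho\,\big(\nabla P(s+\zeta/\bar\rho)-\nabla P(s)\big)\cdot\zeta\le\Lambda\int\bar\chi|\zeta|^2 .
\]
By \eqref{poinc}, $\zeta=0$. So the solutions are exactly the maps $s\bar\rho$ with $\nabla P(s)=0$. The linearization at such a solution is $L_s=L+\bar\chi D^2P(s)$. With $\zeta$ as above and $\xi\in\R^{k-1}$,
\[
\langle L_s(\xi\bar\rho+\zeta),\xi\bar\rho+\zeta\rangle=D^2P(s)\xi\cdot\xi\int\bar\chi\bar\rho^2+\langle L_s\zeta,\zeta\rangle,\qquad\langle L_s\zeta,\zeta\rangle\ge\tfrac12\langle L\zeta,\zeta\rangle .
\]
So $L_s$ is invertible and has the same Morse index as $D^2P(s)$.

\emph{Step 3: continuation.} Consider the system
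\[
-u''+W'(u)+\eps^2G_u+\mu\bar\rho=0,\qquad-v''+\nabla_vG=0,\qquad u(0)=0
\]
for $(u-\bar u,v,\mu)\in H^2\times H^2\times\R$. At $\eps=0$, its linearization at $(\bar u,s\bar\rho,0)$ is triangular and invertible. The implicit function theorem gives a locally unique solution, with $u-\bar u=O(\eps^2)$. Multiplying the equations by $u'$ and $\eps^2v'$ and integrating gives $\mu=0$. Together with Steps 1 and 2, this proves the classification and the expansion of the energy.

Finally, $A(q_s)-L\oplus L_s$ tends to $0$ in operator norm, and $0$ is a simple isolated eigenvalue of $L\oplus L_s$. Since $q_s'\in\ker A(q_s)$, the orbit $q_s$ is nondegenerate and has the Morse index of $L_s$. The bound on $\lambda_1$ follows from (P4).
\end{proof}

For a double-well potential, $E$ attains its minimum in $X$, and minimizing sequences are compact in the $H^1$ distance up to translation \cite{ABG,Sch}; see \cite[Section 2.1]{OB}. Hence (H4*) holds with $q^+:=q_0$ and $q^-:=q_4$, and $m^+-m^-=O(\eps^2)$. There are three stable heteroclinics if $k=2$, and $V$ is bistable if $k=3$.

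\subsection{Flatness of the waves}

Take $\eta_j\to0$. Then take $\eps_j\to0$ so small that Lemma \ref{Lclass} applies with errors less than $1/j$. If $k=3$, let $V_j$ be the corresponding potential. If $k=2$, let $V_j$ be \emph{any} potential satisfying (H1) with the same wells and lying within distance $\delta_j$ of it in $C^2(\R^2)$. We choose $\delta_j\in(0,\eps_j\eta_j)$ so small that:
\begin{itemize}
\item $V_j\ge(1-o(1))W(u)$, and (H2), (H3) hold with $R_0$ and $M_V$ uniformly bounded;
\item (H4*) holds with heteroclinics $q_j^\pm$ at $H^1$ distance less than $\eps_j\eta_j$ from $q^\pm$.
\end{itemize}
The second requirement can be met by nondegeneracy, the implicit function theorem and the compactness of minimizing sequences. The energies $m_j^\pm$ tend to $m_0$.

We often omit the index $j$. A wave $(u,\eps v)$ for $V_j$ satisfies
\begin{align}
\Delta u+cu_x&=W'(u)+\eps^2G_u(u,v)+r_0,\label{equ}\\
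\Delta v+cv_x&=W''(u)v+\chi(u)\rho(u)\nabla P(v/\rho(u))+r,\label{eqv}
\end{align}
with $|r_0|,|r|\le\eta$, and with $r_0=r=0$ if $k=3$. As before, $|v|\le C$. Where $v_1<0$, the right-hand side of its equation is $b(u)v_1+r_1$, by (P2). So the maximum principle gives
\begin{equation}\label{pos}
v_1\ge-\eta .
\end{equation}

\begin{lemma}\label{Lflat}
Let $(c_j,U_j)$ be waves for $V_j$, each of which either joins $q_j^-$ to $q_j^+$ or is given by Proposition \ref{Pmin}. Assume that $c_j\to c>0$. Then
\[
\sup_x\inf_\tau\|u_j(x)-\bar u(\cdot-\tau)\|_\infty+\|\partial_xu_j\|_\infty+\big\||\nabla u_j|^2-2W(u_j)\big\|_\infty\to0 .
\]
If $c^2/4+\lambda(\kappa)>0$, then for large $j$ the only $\zeta\in\CH_{c_j}$ which satisfies
\begin{equation}\label{form}
\int_{\R^2}e^{c_jx}\Big(|\nabla\zeta|^2+\big(W''(u_j)-\kappa\chi(u_j)\big)|\zeta|^2\Big)\le0
\end{equation}
is $\zeta=0$.
\end{lemma}

\begin{proof}
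The function $H$ takes its values in $[m_j^-,m_j^+]$. So $\int|\partial_xU_j|^2\to0$ by \eqref{ham}, and $\sup_x\|\partial_xU_j(x)\|_{H^1}\to0$ by \eqref{ell}. Hence $E(U_j(x))\le m_0+o(1)$, uniformly in $x$. Since $V_j\ge(1-o(1))W$, the curves $u_j(x)$ are almost minimizing for the scalar energy, uniformly in $x$. They are therefore uniformly close to translates of $\bar u$. By \eqref{equ}, $u_j$ is bounded in $C^{1,1/2}$, so this closeness holds in $C^1$. This proves the first assertion.

On each vertical line, the operator $-\partial_y^2+W''(u_j)-\kappa\chi(u_j)$ is now bounded below by $\lambda(\kappa)-o(1)$. By \eqref{hardy}, the integral in \eqref{form} is at least $(c^2/4+\lambda(\kappa)-o(1))\int e^{c_jx}|\zeta|^2$.
\end{proof}

\subsection{A lower bound on the speed}

\begin{lemma}\label{Llower}
Suppose that, along a subsequence, there are waves $(c_j,U_j)$ joining $q_j^-$ to $q_j^+$. Then the $c_j$ are nonnegative and bounded, and every limit point $c$ satisfies $c>0$ and $c^2/4+\lambda(K)\ge0$.
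\end{lemma}

\begin{proof}
By Lemmas \ref{Lspeed} and \ref{Lmax}, $0\le c_j\le C$. Assume that $c_j\to c$.

Fix a large $j$. For large $l$, the slices $U(\pm l)$ are uniformly close to translates of $q_j^\pm$. So at the zeros of $u$ we have
\begin{equation}\label{sides}
v_1<\sqrt\eta\ \text{ on }\{x=l\},\qquad v_1>3\ \text{ on }\{x=-l\}.
\end{equation}
Choose $l'$ such that $\pm u>0$ on $[-l,l]\times\{\pm l'\}$. For large $\Theta$, the function $v_1-\sqrt\eta-\Theta x|u|$ is positive on the left side of the rectangle $[-l,l]\times[-l',l']$ and negative on its right side. By the Poincar\'e--Miranda theorem, there is a point where $u=0$ and $v_1=\sqrt\eta$. Translate it to the origin.

Put $z_j:=(v_1+2\eta)/\sqrt\eta$. By \eqref{pos}, \eqref{eqv} and (P2), $z_j\ge\sqrt\eta$ and $|\Delta z_j+c_j\partial_xz_j|\le Cz_j$. Also $z_j(0)\to1$. By Harnack's inequality, on each compact set $z_j$ is bounded above and below by positive constants. So on each compact set, for large $j$, we have $\eta\le v_1/\rho(u)\le1$ wherever $\chi(u)\ne0$. Using (P2) and passing to the limit, we obtain functions $u$ and $z>0$ on $\R^2$, with $u$ and $\nabla u$ bounded and $u(0)=0$, such that
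\[
\Delta u+cu_x=W'(u),\qquad\Delta z+cz_x=\big(W''(u)-K\chi(u)\big)z .
\]
The function $e^{cx/2}z$ is a positive solution of a Schr\"odinger equation. Therefore
\begin{equation}\label{stab}
\int_{\R^2}|\nabla\zeta|^2+\Big(\frac{c^2}4+W''(u)-K\chi(u)\Big)\zeta^2\ge0
\end{equation}
for all compactly supported Lipschitz $\zeta$.

Suppose that $c=0$. We argue as for De Giorgi's conjecture in the plane \cite{BCN,GG}. Taking $\zeta=\theta\,\partial_iu$ in \eqref{stab} and using $\Delta\partial_iu=W''(u)\partial_iu$, we obtain
\[
K\int\chi(u)|\nabla u|^2\theta^2\le\|\nabla u\|_\infty^2\int|\nabla\theta|^2 .
\]
Logarithmic cut-offs $\theta$ give $\chi(u)\nabla u\equiv0$. Since $\chi(0)>0$, the nonempty closed set $\{u=0\}$ is open, so $u\equiv0$. This contradicts \eqref{stab}, because $W''(0)<0$.

Hence $c>0$, and Lemma \ref{Lflat} gives $u(x,y)=\bar u(y)$. Testing \eqref{stab} with products $\theta(x)\zeta(y)$, where $\theta$ varies slowly, yields $c^2/4+\lambda(K)\ge0$.
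\end{proof}

\subsection{Proof of Theorem \ref{T3} completed}

Take $K_2<K_1<K$. We show that, for all large $j$, no wave joins $q_j^-$ to $q_j^+$. Since $V_j$ is arbitrary in a $C^2$ ball when $k=2$, this includes the persistence statement. Suppose that such waves exist along a subsequence. By Lemma \ref{Llower}, we may assume that $c_j\to c>0$ and $c^2/4+\lambda(K_1)>0$. So Lemma \ref{Lflat} applies with $\kappa=K_1$.

\emph{The component $v_2$ vanishes.} If $k=3$, then $v_2\in\CH_{c_j}$ by Lemma \ref{Lmax}. Multiply its equation by $e^{c_jx}v_2$ and use (P1). This gives \eqref{form} with $\zeta=v_2$, so $v_2=0$. In both cases, the nonlinear term in the equation for $v_1$ is thus $\chi\rho F'(v_1/\rho)$.

\emph{A barrier for $v_1$.} By (P3), we can fix $\alpha\in(0,1)$, independent of $j$, such that $\rho F'(2+\alpha/\rho)\ge\alpha$ for $|u|\le0.9$. Put $g:=2\rho(u)+\alpha$. By Lemma \ref{Lflat}, \eqref{equ} and the identity $\rho'W'+2W\rho''=W''\rho$,
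\[
-\Delta g-c_jg_x+W''(u)g=\alpha W''(u)+o(1)
\]
uniformly in $\R^2$. Since $W''+\chi=b\ge1$, for large $j$ we get
\[
-\Delta g-c_jg_x+W''(u)g+\chi\rho F'(g/\rho)\ge\alpha b(u)+o(1)\ge\alpha/2 .
\]
Subtract this inequality from the equation for $v_1$ and use (P3). On the set $\{v_1>g\}$, the function $\zeta:=(v_1-g)_+$ satisfies
\[
-\Delta\zeta-c_j\zeta_x+\big(W''(u)-K_1\chi(u)\big)\zeta\le-\alpha/2+\eta\le0 .
\]
By Lemma \ref{Lflat}, $|u|\le1+o(1)$, so $g\ge\alpha/2$. Hence $\zeta$ vanishes for large $x$. Also $\zeta\le|v_1|$ and $|\nabla\zeta|\le|\nabla v|+C|\nabla u|$, and the $L^2$ norms of these functions on vertical lines are bounded as $x\to-\infty$. So $\zeta\in\CH_{c_j}$. Multiplying by $e^{c_jx}\zeta$ gives \eqref{form}, and hence $\zeta=0$. Thus $v_1\le2+\alpha<3$ in $\R^2$, which contradicts \eqref{sides}. This proves non-existence.

\emph{Comparison of the speeds.} Let $k=3$. We claim that
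\begin{equation}\label{upper}
\limsup_j\cs(q_j^+)^2\le-4\lambda(K).
\end{equation}
Otherwise, along a subsequence, Lemma \ref{Lflat} applies with $\kappa=K$ to the waves of Proposition \ref{Pmin}. Multiplying \eqref{eqv} by $e^{c_jx}v$ and using (P1) gives \eqref{form} with $\zeta=v$. So $v=0$, and $E(U(x))\ge m_0=m^+$ for all $x$. This contradicts $h<m^+$.

The only connecting orbits with energy below $m^+$, besides $q^-$, are $q_{s^b}$ and $q_{s^c}$. By Lemmas \ref{Lspeed} and \ref{Lclass}, both satisfy
\begin{equation}\label{lower}
\cs(q_s)^2\ge-4\lambda(K_2)-o(1).
\end{equation}
Choose $K_2$ so close to $K$ that $|\lambda(K_2)|>(1-\delta)^2|\lambda(K)|$, assuming as we may that $\delta<1$. For large $j$, the potential $V_j$ has all the stated properties. \qed

\begin{remark}
The estimates \eqref{upper} and \eqref{lower} do not use $K_1<K$. If instead $K<K_2$, they show that (S) holds for large $j$ when $k=3$. The wave then exists by Theorem \ref{T1}, although two other heteroclinics have energy between $m^-$ and $m^+$. So the same construction gives existence when $K<K_2$ and non-existence when $K>K_1$, and $K_1-K_2$ may be arbitrarily small.
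\end{remark}

\end{document}
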